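\documentclass[11pt]{amsart}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,mathtools}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\scl}{scl}
\newtheorem*{known}{Theorem A}
\newtheorem*{main}{Theorem B}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title[The scl of a relator is not a group invariant]{An elementary proof that the stable commutator length of a relator is not a group invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Semidetnov found by computer two words that define isomorphic one-relator groups but have stable commutator lengths $1$ and $1/2$. We give a short proof of his theorem, for the same words and with the exact values. It uses no computer and no prior result on stable commutator length. The same proof gives pairs with values $n/2$ and $1/2$ for every $n\ge1$.
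\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be the free group on $a,b$, and write $A=a^{-1}$, $B=b^{-1}$ and $[x,y]=xyx^{-1}y^{-1}$. For $w\in[F,F]$, let $\cl(w)$ be the least number of commutators with product $w$. Put $\scl(w)=\lim_{k}\cl(w^k)/k$ and $G_w=\langle a,b\mid w\rangle$.

Heuer and L\"oh \cite[Question 1.3(1)]{HL} asked whether a one-relator group determines the stable commutator length of its relator. Semidetnov showed that it does not.

\begin{known}[Semidetnov \cite{S}]
The cyclically reduced words of length $20$
\[
r=aabABabABBAbaabABBAb,\qquad r'=aabABabABabABBAbaBAb
\]
lie in $[F,F]$ and satisfy $G_r\cong G_{r'}$, $\scl(r)=1$ and $\scl(r')=1/2$.
\end{known}

The proof in \cite{S}, the only one I know of, has three ingredients. The isomorphism is verified by six normal-closure certificates, with conjugating words of up to $28$ letters. The value $\scl(r)=1$ is the output of the program \texttt{scallop}, which implements Calegari's linear programming algorithm \cite{C1}. The bound $\scl(r')\ge1/2$ is the gap theorem of Duncan and Howie \cite{DH}.

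The proof below needs none of these. Put
\[
c=abAB,\qquad d=BAba.
\]
Splitting the two words into blocks of four letters gives
\[
r=a\,(c\,c\,d\,c\,d)\,a^{-1},\qquad r'=a\,(c\,c\,c\,d\,d)\,a^{-1}.
\]
Conjugating $w$ changes neither $G_w$ nor $\scl(w)$, so Theorem A is the case $n=2$ of the following.

\begin{main}
For $n\ge1$, let $r_n=c\,(cd)^n$ and $r_n'=c^{n+1}d^n$, both in $[F,F]$. Then
\[
G_{r_n}\cong G_{r_n'},\qquad \scl(r_n)=\frac n2,\qquad \scl(r_n')=\frac12 .
\]
\end{main}

\subsection*{What is new}
The main contribution is a short, self-contained proof of Theorem A. The isomorphism is a change of generators, the upper bounds come from reordering a product, and both lower bounds come from one action of $F$ on the line. The cases $n\ge3$ of Theorem B also appear to be new. They show, at no extra cost, that the two values of $\scl$ can be arbitrarily far apart.

\subsection*{Credit for the tools}
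Section 2 uses the fact that the group $\langle e,t\mid t^{-1}e^nt=e^{n+1}\rangle$ is generated by $e^n$ and $t$, as in Baumslag and Solitar \cite{BS}. The groups in Theorem B turn out to be those studied for other purposes by Wang and Zhang \cite{WZ}, who also expose the Baumslag--Solitar relation by adding a commutator as a generator. Lemma~\ref{upper} is a version of standard estimates of Culler \cite{Cu} and Bavard \cite{B}; for the link between commutators and exchanges of blocks see \cite{BIF,H}. Lemma~\ref{lower} is the classical Milnor--Wood argument \cite{M,W}; see \cite{B,C2} for its use in estimating $\scl$. Both lemmas are proved here in full.

\section{The isomorphism}

Put $t=ab$, so that $a,t$ is a basis of $F$. Since $c^{-1}t=ba$, we have
\begin{equation}\label{basic}
a^{-1}ta=c^{-1}t,\qquad d=t^{-1}c^{-1}t .
\end{equation}
The first equation can serve as the definition of $c$ in terms of $a$ and $t$. Fix $n$, and for $k\in\mathbb Z$ let
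\[
H_k=\langle a,t,e\mid a^{-1}ta=e^kt,\ \ t^{-1}e^nt=e^{n+1}\rangle .
\]

By \eqref{basic}, the relation $r_n'=1$ says that $t^{-1}c^nt=c^{n+1}$. Adding the generator $e=c$ therefore gives $G_{r_n'}\cong H_{-1}$.

For $r_n$, add the generators $c$ and $e=cd$:
\[
G_{r_n}\cong\langle a,t,c,e\mid a^{-1}ta=c^{-1}t,\ \ e=ct^{-1}c^{-1}t,\ \ ce^n=1\rangle .
\]
Eliminating $c=e^{-n}$ gives $G_{r_n}\cong H_n$.

Finally, the second relation of $H_k$ says that $te^{-(n+1)}=e^{-n}t$, so it implies
\[
e^{n+1}\,(e^kt)\,e^{-(n+1)}=e^{k+1}t .
\]
Using $ae^{-(n+1)}$ as a generator in place of $a$ thus turns the presentation of $H_k$ into that of $H_{k+1}$. Hence all the $H_k$ are isomorphic, and $G_{r_n}\cong G_{r_n'}$.

\section{The upper bounds}

\begin{lemma}\label{upper}
If $w=(u_1t)\cdots(u_mt)$, where each $u_i$ is conjugate to $t^{-1}$, then $\scl(w)\le m/2$.
\end{lemma}

\begin{proof}
We have $xyz=[xy,zy]\,zyx$, and conjugates of commutators are commutators. So exchanging any two factors of a product, adjacent or not, multiplies the product by one commutator. The product $(gh)^{2k}$ becomes $g^{2k}h^{2k}$ after $k$ exchanges: exchange the $k$ factors $h$ in its first half with the $k$ factors $g$ in its second half.

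Write $w=v_1\cdots v_mt^m$, where $v_i=t^{i-1}u_it^{1-i}$. Splitting off $v_1,\dots,v_m$ in turn, we pass in $mk$ exchanges from $w^{2k}$ to
\[
v_1^{2k}\cdots v_m^{2k}\,t^{2km}.
\]
Each $v_i^{2k}$ has the form $gt^{-2k}g^{-1}$, which one more exchange turns into $t^{-2k}$. After these $m$ further exchanges the product is trivial. Hence $\cl(w^{2k})\le mk+m$. Divide by $2k$ and let $k\to\infty$.
\end{proof}

By \eqref{basic}, $t^{-1}c=a^{-1}t^{-1}a$, so $ct^{-1}$ is conjugate to $t^{-1}$. Therefore each of
\[
cd=(c\,t^{-1}c^{-1})\,t,\qquad r_n'=\bigl(c^n(ct^{-1})c^{-n}\bigr)\,t
\]
has the form $ut$ with $u$ conjugate to $t^{-1}$. The word $r_n=r_1'\,(cd)^{n-1}$ is a product of $n$ elements of this form. Lemma~\ref{upper} gives $\scl(r_n')\le1/2$ and $\scl(r_n)\le n/2$.

\section{The lower bounds}

Actions are on the left, so the rightmost letter of a word acts first.

\begin{lemma}\label{lower}
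Let $F$ act on $\mathbb R$ by increasing bijections that commute with $x\mapsto x+4$. If $w\in[F,F]$ and $w(0)\ge4m$ for an integer $m\ge1$, then $\scl(w)\ge m/2$.
\end{lemma}

\begin{proof}
For $f\in F$, any two displacements $f(x)-x$ and $f(y)-y$ differ by less than $4$. Indeed, by periodicity we may assume that $y-x\in[0,4)$, and then $f(y)-f(x)\in[0,4)$ too. Equivalently, a displacement of $f$ and a displacement of $f^{-1}$ always have a sum of absolute value less than $4$. So a commutator moves every point by less than $8$.

On the other hand, $w^k(0)\ge4mk$ by induction on $k$. Hence $8\cl(w^k)\ge4mk$.
\end{proof}

Let $a$ act by $a(x)=x-1$. Let $b$ act by the increasing bijection with
\[
b(-1)=1,\qquad b(2)=2,\qquad b(3)=5
\]
that is affine on $[-1,2]$ and on $[2,3]$ and satisfies $b(x+4)=b(x)+4$. Then $d=BAba$ sends $0$ to $2$, and $c=abAB$ sends $2$ to $4$:
\[
0\xmapsto{\ a\ }-1\xmapsto{\ b\ }1\xmapsto{\ A\ }2\xmapsto{\ B\ }2,
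\qquad\quad
2\xmapsto{\ B\ }2\xmapsto{\ A\ }3\xmapsto{\ b\ }5\xmapsto{\ a\ }4 .
\]
Thus $(cd)^n(0)=4n$. Since $c$ and $d$ are increasing, we also have $d(2)>2$ and $c(4)>4$. It follows that
\[
r_n(0)=c(4n)\ge4n,\qquad r_n'(0)=c^{n+1}d^n(0)\ge c^{n+1}(2)\ge4 .
\]
Lemma~\ref{lower} gives $\scl(r_n)\ge n/2$ and $\scl(r_n')\ge1/2$. This proves Theorem B, and with it Theorem A. \qed

\begin{remark}
Semidetnov deduces from Theorem A that $\lVert G_r\rVert<2$. Here $\lVert G_w\rVert$ is the simplicial volume of \cite{HL}, the $\ell^1$-seminorm of a generator of $H_2(G_w;\mathbb Z)\cong\mathbb Z$. By Section 3, $r_n'$ is a single commutator, so this generator is the image of the fundamental class of a torus. Hence $\lVert G_{r_n}\rVert=\lVert G_{r_n'}\rVert=0$, while $\scl(r_n)=n/2$. So $\scl(w)$ is not bounded above by any function of $\lVert G_w\rVert$.
\end{remark}

\end{document}
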